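# A dynamic lengthscale that diverges exactly on the intermediate phase of a self-organized network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial extent $\ell$ of subdiffusive ion motion has been reported to peak in the intermediate phase of AgI–AgPO$_3$ glasses. We prove a sharper statement for hopping on a three-dimensional self-organized network. As the ratio $h$ of slow to fast jump rates tends to zero, $\ell$ grows at least as a power of $1/h$ at every composition in a closed window, and it stays bounded at every composition outside. The width of the window equals the energy cost of a redundant bond. The static structure factor of the network is bounded at all compositions and wavevectors.

---

Constraint counting divides glassy networks into flexible and stressed rigid ones. A network that is free to avoid redundant bonds can percolate before stress does, and an intermediate phase (IP) then opens between the two [1,2]. The same mechanism operates in connectivity percolation, which is rigidity with one degree of freedom per site. There the IP is a spanning, treelike network, whose conductivity has been found to vanish [3,4].

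Whether a length distinguishes the IP is still debated. Micoulaut and Malki [5] applied the linear response analysis of Roling and co-workers [6] to AgI–AgPO$_3$ glasses. At 250 K they found a dynamic length that rises from 5.5 Å to nearly 9 Å in the IP and falls to 2.5 Å beyond it, with no counterpart in diffraction. Later work found anomalous dynamic heterogeneities in simulated isostatic liquids [7] and critical cluster statistics in a lattice model [8], and also questioned the window itself [9]. For ordinary percolation, scaling theory predicts a dielectric divergence at a single threshold [10]. We know of no model in which the measured length has been shown to single out a whole phase.

In this Letter, we prove that it does so in a three-dimensional model of self-organized conduction channels. The finite maximum of Ref. [5] becomes a divergence, which occurs on the whole IP and nowhere else. Bounding $\ell$ outside the window means bounding the corrector of homogenization theory. Such bounds are known for independent conductances, including degenerate ones [11–14], and the homogenization length is polynomial in the contrast for media with a finite range of dependence [15]. Here the medium has no finite range of dependence, and the bound must not depend on the contrast at all.

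Each bond $e$ of $\mathbb Z^3$ can be opened into a fast channel at an energy cost $U_e-p$. The labels $U_e$ are independent and uniform on $[0,1]$, and the chemical potential $p$ stands for the salt content. As in Ref. [2], each redundant bond (each independent loop) costs a further energy $w\ge0$. Put $s=p-w$, and call $e$ a $t$-bond if $U_e\le t$. Let $\mathcal F$ be the minimal spanning forest, the set of bonds whose ends are not joined by a path of smaller labels. The fast network is

$$\omega=\{s\text{-bonds}\}\cup\{p\text{-bonds of }\mathcal F\}.\tag{1}$$

In a finite box this is the ground state. Indeed, fixing a forest $T$ of channels and optimizing over the other bonds leaves a constant plus $\sum_{e\in T}[\max(U_e,s)-p]$, which Kruskal's algorithm minimizes. The family contains ordinary percolation ($w=0$), loopless percolation ($s\le0$) [3] and the self-repairing network ($p\ge1$) [4].

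Let $p_c$ be the bond percolation threshold. The channels form finite clusters for $p<p_c$. For $p_c<p<p_c+w$ they percolate, but every loop lies in a finite cluster of $s$-bonds. For $p>p_c+w$ the loops percolate too. We identify these regimes with the stressed rigid, intermediate and flexible compositions of the host glass. This identification is our modelling assumption.

Independent ions cross $e$ at rate $a_e=1$ if $e\in\omega$, and at rate $a_e=h\in(0,1]$ otherwise. Write $Lf(x)=\sum_{y\sim x}a_{xy}[f(x)-f(y)]$, and let $\nabla f(e)$ be the difference of $f$ across $e$. A field is *stationary* if it translates with the labels, and $\|\cdot\|_q$ is the $L^q$ norm over the disorder. For $m>0$, let $\phi$ be the bounded stationary solution of

$$m\phi+Lu=0,\qquad u(x)=x_1+\phi(x).\tag{2}$$

The standard theory of reversible hopping [16] gives the mean-square displacement at time $\tau$ as

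$$\langle R^2(\tau)\rangle=6D\tau+6\int\frac{1-e^{-\lambda\tau}}{\lambda^2}\,d\mu(\lambda),$$

where $\mu$ is the spectral measure of the local drift $-Lx_1$. The length of Refs. [5,6] is therefore

$$\ell^2=\lim_{\tau\to\infty}\big[\langle R^2(\tau)\rangle-6D\tau\big]=6\lim_{m\to0}\mathbb E\phi^2 .\tag{3}$$

By linear response, $\ell^2$ is proportional to the temperature times $\varepsilon'(0)-\varepsilon'(\infty)$. We also use the variational formula

$$m\!\int_0^\infty\! e^{-m\tau}\langle R^2(\tau)\rangle\, d\tau=\frac6m\min_\psi\mathbb E\Big[m\psi^2+\sum_{e}a_e|\nabla(x_1+\psi)(e)|^2\Big].\tag{4}$$

Here $\psi$ is stationary and square integrable, and $e$ runs over the three positively directed bonds at the origin. The minimizer is $\phi$. For $m=0$ the infimum of the expectation is $D$.

**Theorem.** *Let $\Delta$ be the distance from $p$ to the window $[p_c,p_c+w]$.*

*(a) For all $p,w$ and all finitely supported coefficients $c_e$, $\operatorname{Var}\sum_{e\in\omega}c_e\le2\sum_e|c_e|^2$. In particular, the structure factor of the channels is at most 2 at every wavevector.*

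*(b) There are absolute constants $c,\gamma>0$ such that $1+\ell\ge c\,(h+\Delta)^{-\gamma}$ for all $p,w,h$.*

*(c) If $\Delta>0$, then $\sup_{0<h\le1}\ell<\infty$.*

We begin with (a). Lowering one label $U_e$ can only add $e$ to a finite minimal spanning tree and delete one other bond. The same holds for $\mathcal F$, which is the limit of the minimal spanning trees of large boxes. Hence

$$\text{resampling }U_e\text{ makes at most one bond fast and at most one bond slow.}\tag{5}$$

Let $P(e,g)$ be the probability that this resampling changes the bond $g$. The Efron–Stein inequality bounds the variance in (a) by $\sum_g|c_g|^2\sum_eP(e,g)$. Translation and cubic symmetry give $\sum_eP(e,g)=\sum_gP(e,g)\le2$, which proves (a).

Part (b) rests on an inequality that does not depend on how the network is built.

**Lemma 1.** *For any stationary ergodic fast network with cubic symmetry, let $\theta_n$ be the probability that the fast cluster of the origin has at least $n$ sites. Then*

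$$\ell^2+6Dn^2\ \ge\ \theta_n\Big[\tfrac35\,(n/4\pi)^{2/3}-\tfrac14\Big].\tag{6}$$

*Proof.* Take $m=n^{-2}$. The left side of (4) is at most $\ell^2+6D/m$. The right side can only decrease if $h$ is set to zero. It then equals $\mathbb E\sum_x mf(x)|x|^2$, where $f=(m+L)^{-1}\delta_0$ is computed at $h=0$.

The function $mf$ is a probability distribution with its maximum at the origin, and $\sum_{\omega}|\nabla f|^2\le f(0)$. Suppose that the origin belongs to a connected set of $n$ sites. One of these sites has $f\le1/(mn)=n$. Cauchy–Schwarz along a path to that site gives $f(0)\le n+\sqrt{nf(0)}$, so $mf\le3/n$.

Spread the mass of each site over its unit cube, which adds $1/4$ to the second moment. Among densities bounded by $3/n$, the second moment is smallest for the uniform density on a ball of volume $n/3$. This gives (6). ∎

If a fraction $\theta>0$ of the sites percolates, optimizing over $n$ gives $\ell^2\ge0.005\,\theta^{3/2}D^{-1/2}$ once $D$ is small enough in terms of $\theta$. A percolating network that conducts poorly must therefore have a large dynamic length.

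To apply Lemma 1 we need some facts about percolation. Let $\theta_n(t)$ be the probability that the $t$-cluster of the origin has at least $n$ sites. For $t>p_c$, let $\mathcal C_t$ be the unique infinite $t$-cluster and $\theta(t)$ its density. For some $\alpha>0$,

$$\theta_n(p_c)\le Cn^{-\alpha},\qquad \sum_{k\le n}\theta_k(p_c)\ge c\sqrt n .\tag{7}$$

The first bound is a recent theorem of Feng [17, Corollary 1]. The second follows from the mean-field bound on the magnetization of Aizenman and Barsky [18]. Inspecting the boundary of a cluster with fewer than $k$ sites gives $|\theta_k(t)-\theta_k(p_c)|\le Ck|t-p_c|$. With $\beta=\alpha/(1+\alpha)$, optimizing over $k$ yields $\theta(p_c+\delta)\le C\delta^\beta$.

The *invasion* from $x$ repeatedly adds the lowest bond leaving the set already invaded. It uses only bonds of $\mathcal F$, and it exhausts the $t$-cluster of $x$ before using a label above $t$. Thus $\mathcal F$ spans every finite $t$-cluster, and the fast network has $\theta_n=\theta_n(p)$. Let $z_t(x)$ be the first site of $\mathcal C_t$ that is invaded, and $N_t(x)$ the number of sites invaded up to then.

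**Lemma 2.** *For $0<\delta\le1/4$, $\ \mathbb P(N_{p_c+2\delta}>N)\le C\exp(-c\delta^2N^\beta)$.*

*Proof.* For finite sets $S\subset A$, define

$$\varphi_t(S,A)=\sum_{xx'\in\partial A,\ x\in A}\mathbb P_t(S\leftrightarrow x\text{ in }A),$$

where $\partial A$ is the set of bonds leaving $A$. Duminil-Copin and Tassion [19] showed that $\varphi_{p_c}(\{y\},A)\ge1$ for every $y\in A$. Summing over $y\in S$ gives $\sum_{xx'}\mathbb E|K_x\cap S|\ge|S|$, where $K_x$ is the critical cluster of $x$ within $A$.

Let $M$ be the least integer such that, with probability at least $1-e^{-1}$, every such cluster contains fewer than $M$ sites of $S$. Hutchcroft's tightness theorem [20] gives, with universal constants,

$$\mathbb P(|K_x\cap S|\ge\lambda M)\le Ce^{-c\lambda}\,\mathbb P(K_x\cap S\ne\emptyset),\qquad\lambda\ge1 .$$

Hence $\varphi_{p_c}(S,A)\ge c|S|/M$. By (7), some cluster contains $n$ or more sites of $S$ with probability at most $C|S|n^{-1-\alpha}$. So $M\le C|S|^{1-\beta}$, and $\varphi_t(S,A)\ge c|S|^\beta$ for all $t\ge p_c$.

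Let $\Lambda\supset S$ be a box. As in Ref. [19], apply Russo's formula and condition on the set $A$ of sites not connected to $\Lambda^c$. This gives $-\partial_t\log\mathbb P_t(S\not\leftrightarrow\Lambda^c)\ge\inf_A\varphi_t(S,A)$. For $t=p_c+\delta\le3/4$ we conclude that

$$\mathbb P_t(S\not\leftrightarrow\infty)\le\exp(-c\delta|S|^\beta).\tag{8}$$

We now count contacts in two ways, an idea taken from Ref. [21]. Let $S$ be the first $N$ invaded sites. Let $J$ count the bonds of $\partial S$ whose outer end is joined to infinity by $t$-bonds avoiding $S$. For a fixed set $S_0$, the left side of (8) equals $\mathbb E(1-t)^{J(S_0)}$. The event $S=S_0$ depends only on bonds touching $S_0$, so it is independent of $J(S_0)$. Therefore $\mathbb P(J<k)\le4^k\exp(-c\delta N^\beta)$.

Next condition on the set of $t$-bonds and on their labels, and reveal the other labels as the invasion meets them. Each bond from an invaded site outside $\mathcal C_t$ to $\mathcal C_t$ is a $(t+\delta)$-bond with conditional probability at least $\delta$. Hence $\mathbb P(J\ge k,\ S\cap\mathcal C_{t+\delta}=\emptyset)\le(1-\delta)^k$. Taking $k=\lceil c'\delta N^\beta\rceil$ with $c'$ small proves the lemma. ∎

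To finish (b), take $t=p_c+2\delta\ge s$. Let $\mathcal F'$ consist of the bonds of $\mathcal F$ with at least one end outside $\mathcal C_t$. By invasion, each component of $\mathcal F'$ contains a site of $\mathcal C_t$. It cannot contain two. A path between them would have its highest label above $t$, and closing the path through $\mathcal C_t$ would exclude that bond from $\mathcal F$.

So $z_t$ is constant on these components. A fast bond outside $\mathcal F$ is a $t$-bond, and $\mathcal F'$ spans the finite $t$-clusters. It follows that $z_t$ is constant across every fast bond that has an end outside $\mathcal C_t$, while $z_t(x)=x$ on $\mathcal C_t$. The trial field $\psi(x)=z_t(x)_1-x_1$ and Lemma 2 now give

$$D\le\theta(t)+Ch\,\mathbb EN_t^2\le C\big(\delta^\beta+h\delta^{-4/\beta}\big).\tag{9}$$

Put $\eta=h+\Delta$. We may assume that $\eta$ is small, since (b) is otherwise trivial. Choose $\delta=\eta^{\beta/8}$, which ensures $t\ge s$, and $n=\lfloor\eta^{-\beta^2/16}\rfloor$. Then $Dn^2\le C$ and $n^2\Delta\le1$.

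By the second bound in (7), some $k\le n$ satisfies $k^{2/3}\theta_k(p_c)\ge cn^{1/6}$. Also $\theta_k(p)\ge\theta_k(p_c)-Ck\Delta$. Lemma 1, applied with $k$, gives $\ell^2\ge cn^{1/6}-C$. This proves (b) with $\gamma=\beta^2/192$.

We turn to (c). The plan is that of Gloria and Otto [11]: bound $\phi$ by its gradient, and the gradient by a power of $\phi$ smaller than one. The work lies in keeping $h$ out of both bounds. From now on, constants may depend on $p$ and $w$, but not on $h$ or $m$, and "cluster" means fast cluster.

Call a random variable *tame* if each of its moments is bounded by such a constant. Suppose that $r\ge1$ is tame and the variables $Z(x)$ have a common law. Splitting according to the value of $r$ and using Hölder's inequality gives

$$\Big\|r^j\max_{|x|\le r}|Z(x)|\Big\|_q\le C\|Z\|_{q'}\qquad(q'>q,\ j\ge0).\tag{10}$$

Below the window, set $\kappa=h$ and let $z(x)$ be the lexicographically first site of the cluster of $x$. Above the window, set $\kappa=1$. There Lemma 2 shows that the infinite cluster $\mathcal C$ is unique, because the invasion from any of its sites follows fast bonds to $\mathcal C_s$. Set $z(x)=x$ on $\mathcal C$. On a finite cluster, let $z$ be the site of $\mathcal C$ nearest to the first site of that cluster, with ties broken lexicographically. In both cases:

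(i) The distance $|z(x)-x|$ is tame, and so is the size of the cluster of $x$ when it is finite.

(ii) For neighbours $x,y$, the sites $z(x)$ and $z(y)$ are joined by a path of tame length whose bonds have $a\ge\kappa$.

(iii) When $U_e$ is resampled, every bond that changes state lies within a tame distance of $e$.

Below the window, (i) and (ii) follow from the exponential tail of subcritical clusters [22]. Above it, they follow from Lemma 2 with $t=s$ and the theorem of Antal and Pisztora [23]. That theorem says that two sites of $\mathcal C_s$ at distance $n$ are joined by at most $Cn$ $s$-bonds, except with probability exponentially small in $n$. Nearby sites can be joined through a distant third one.

For (iii), let $g\ne e$ change state, so that $s<U_g\le p$. In the configuration where $g$ is fast, its ends lie in different components of the bonds with labels below $U_g$. These components contain the two ends of $e$. Below the window they are subcritical. Above it, any infinite one contains $\mathcal C_s$, so one of them is finite. The invasion from an end of $e$ covers that component before reaching $\mathcal C_s$, and Lemma 2 applies.

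By the maximum principle $|m\phi|\le1$, and by (4) $m\mathbb E\phi^2\le1$. Take $m\le h^{19}$ and put $\rho=m\phi/h$. Then $Lu=-h\rho$ and $\|\rho\|_{19}\le1$. Define

$$Z(x)=|\rho(x)|+\max_{y\sim x}|u(y)-u(x)|.$$

**Lemma 3.** $\ \|Z\|_{17}\le CQ$, *where* $Q=(1+\|\phi\|_{16})^{8/9}$.

*Proof.* Let $\tilde u$ be a field such that $v=u-\tilde u$ is stationary with finite moments. Multiply (2) by $|v|^kv$, average, and sum by parts. On a bond $xy$, the difference $\nabla(|v|^kv)$ is $\nabla v$ times a factor comparable to $\bar v^k$, where $\bar v=|v(x)|+|v(y)|\ge|\nabla v|$. Young's inequality gives

$$\mathbb E\,a|\nabla v|^{k+2}\le C\,\mathbb E\big[a|\nabla\tilde u|^2\bar v^k\mathbf 1_{\nabla v\ne0}\big]+C\big(-m\,\mathbb E[\phi|v|^kv]\big)_+ ,\tag{11}$$

where the bond terms are summed over the three directions.

Below the window, take $\tilde u(x)=z(x)_1$ and $k=15$. The gradient $\nabla\tilde u$ is tame and vanishes on fast bonds. Moreover $-\phi|v|^kv\le|\phi-v|^{k+2}$, which is tame. Both terms on the right of (11) thus carry a factor $h$, while $a\ge h$ on the left. Hence $\|\nabla v\|_{17}^{17}\le C(1+\|\phi\|_{16})^{15}$, which suffices.

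Above the window, first take $\tilde u=x_1$ and $k=16$. The last term of (11) vanishes, and we obtain $\|\mathbf 1_\omega\nabla u\|_{18}\le CQ$.

Now take $\tilde u=u\circ z$ and $k=15$. By (ii) and (10), $\|\nabla\tilde u\|_{35/2}\le CQ$. On a fast bond, either $\nabla\tilde u=0$ or $\nabla v=0$, so a factor $h$ cancels again and

$$\mathbb E|\nabla v|^{17}\le C\,\mathbb E\big[|\nabla\tilde u|^2\bar v^{15}\big]+C\,\mathbb E\big[|\rho||v|^{16}\big].$$

Put $A=\|\nabla v\|_{17}$. Since $v$ vanishes on $\mathcal C$, (i) and (10) give $\|v\|_q\le CA$ for every $q<17$. Hölder's inequality, with $q=525/31$ in the first term and $q=152/9$ in the second, gives $A^{17}\le CQ^2A^{15}+CA^{16}$. Therefore $A\le CQ$, and the lemma follows. ∎

For the opposite bound, let $G=(m+L)^{-1}\delta_{z(0)}$. Define its energy density by

$$W(x)=mG(x)^2+\sum_{y\sim x:\ G(y)<G(x)}a_{xy}[G(x)-G(y)]^2 ,$$

and write $\mathcal E(f)=\sum_ea_e|\nabla f(e)|^2$. Testing the equation for $G$ against $\min(G,b)$ and against $G$ shows that

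$$\sum_{x:\,G(x)\le b}W(x)\le b,\qquad \mathcal E(\min(G,b))\le b,\qquad\sum_xW(x)=G(z(0)).\tag{12}$$

The middle bound holds for any position of the source.

**Lemma 4.** *If $Y\ge0$ is stationary, then $\|\kappa\sum_yW(y)Y(y)\|_8\le C\|Y\|_{33/4}$.*

*Proof.* For finitely supported $f$, express $f(z(x))$ through the gradient of $f\circ z$, using the Green function of the uniform lattice. The kernel is $O((1+|e-x|)^{-2})$. Replace each increment of $f\circ z$ by a sum along the path in (ii). This gives

$$|f(z(x))|\le\sum_e\frac{H(e)}{(1+|e-x|)^{2}}\,(a_e/\kappa)^{1/2}|\nabla f(e)|,$$

with $H\ge1$ stationary and tame. The field $X(x)=\sup_eH(e)(1+|e-x|)^{-1/4}$ is also tame. The remaining kernel $(1+|x|)^{-7/4}$ is summable to the power $7/4$, so Young's convolution inequality yields

$$\sum_xX(x)^{-14}|f(z(x))|^{14}\le C\,[\mathcal E(f)/\kappa]^7 .\tag{13}$$

By density, (13) holds for all square-summable $f$. Taking $f=G$ gives $\kappa\sum_yW(y)\le CX(0)^2$.

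Let $\Gamma(x,y)=\kappa\,(m+L)^{-1}(z(x),y)$. Apply (13) to the Green function with source $y$, truncated at height $b/\kappa$. By the symmetry of the Green function and (12),

$$\sum_xX(x)^{-14}\,\mathbf 1_{\Gamma(x,y)\ge b}\le Cb^{-7}.$$

Let $Y_b$ be the largest value of $Y(y)$ on the set $\{y:\Gamma(0,y)\ge b\}$, or zero if this set is empty. With $q=33/4$, bound $Y_b^q$ by a sum over $y$ and translate each term by $-y$:

$$\mathbb E\big[X(0)^{-14}Y_b^q\big]\le\mathbb E\Big[Y(0)^q\sum_xX(x)^{-14}\mathbf 1_{\Gamma(x,0)\ge b}\Big]\le Cb^{-7}\|Y\|_q^q .$$

Sorting the sites by dyadic values of $\Gamma(0,y)=\kappa G(y)$ and using (12), we find

$$\kappa\sum_yW(y)Y(y)\le CX(0)^2Y_1+\sum_{j\ge1}2^{1-j}Y_{2^{-j}} .$$

Hölder's inequality removes the tame factors. The series of $L^8$ norms converges because $7/q<1$. ∎

We now estimate how $F=\phi(z(0))$ responds to resampling $U_e$. A superscript $e$ marks the resampled quantities. Subtracting the two versions of (2) gives

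$$\phi^e(z(0))-\phi(z(0))=\sum_g(a_g-a_g^e)\,\nabla G(g)\,\nabla u^e(g),\tag{14}$$

and by (5) the sum has at most two terms.

By (i)–(iii) and (10), there is a box $B_e$ of tame radius $r_e$ about $e$ that contains the changed bonds and the paths (ii) between their ends. We take it to contain also the finite clusters, in either configuration, of the ends of these bonds and of $e$, together with their boundaries.

Call $e$ *near* if $B_e$ meets the ball of tame radius about the origin that was inspected in defining $z(0)$. The finite clusters and the set $\mathcal C$ change only inside $B_e$. So if $e$ is not near, then $z^e(0)=z(0)\notin B_e$. Put $W_e=\sum_{x\in B_e}W(x)$ and $Z_e=\max_{B_e}Z^e$. We claim that every changed bond $g$ satisfies

$$|\nabla G(g)|\,|\nabla u^e(g)|\le Cr_e^3\big[(\kappa W_e)^{1/2}+\mathbf 1_{\rm near}\big]Z_e .\tag{15}$$

The tool is current conservation. If $g$ lies inside a finite set $K$ or on its boundary, then

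$$a_g|\nabla f(g)|\le\sum_K|Lf|+\sum_{g'\in\partial K\setminus\{g\}}a_{g'}|\nabla f(g')| .\tag{16}$$

For $g\in\partial K$, this follows by summing $Lf$ over $K$. Otherwise, sum over the sites of $K$ where $f$ is at least its larger value on $g$.

There are three cases.

1. Above the window, suppose that the ends of $g$ lie in the same cluster before resampling. They are joined by a fast path in $B_e$, so $|\nabla G(g)|^2\le Cr_e^3W_e$.

2. Below the window, suppose that $g$ is fast before resampling. Apply (16) to $G$ on the cluster of $g$. Since $m\le h$, this gives $|\nabla G(g)|\le\mathbf 1_{\rm near}+Cr_e^{3/2}(hW_e)^{1/2}$.

3. In all remaining cases $g$ changes from slow to fast. Below the window, let $K$ be the new cluster of $g$. Above it, let $K$ be the old cluster of an end of $g$, chosen to be finite. By (5), all bonds of $\partial K\setminus\{g\}$ are slow after resampling. Then (16) gives $|\nabla u^e(g)|\le Chr_e^3Z_e$. On the other hand $|\nabla G(g)|\le(W_e/h)^{1/2}$, and $h\le\kappa$.

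Each case implies (15). For near $e$ there is one further contribution to $F^e-F$, namely $\phi^e(z^e(0))-\phi^e(z(0))$. It is at most a tame factor times the maximum of $1+Z^e$ over a ball of tame radius.

Let $\mathbb E'$ average over the resampled label. We have shown that

$$V:=\sum_e\mathbb E'(F^e-F)^2\le\kappa\sum_yW(y)Y(y)+V_0,\qquad Y(y)=C\sum_e\mathbb E'\big[\mathbf 1_{y\in B_e}r_e^6Z_e^2\big],$$

where $V_0$ collects the terms carrying $\mathbf 1_{\rm near}$. The probabilities that $0\in B_e$ and that $e$ is near decay faster than any power of $|e|$. The triangle inequality, Hölder's inequality and (10) therefore give

$$\|Y\|_{33/4}+\|V_0\|_8\le C(1+\|Z\|_{17})^2 .$$

By Lemma 4, $\|V\|_8$ obeys the same bound.

The moment form of the Efron–Stein inequality [24] states that $\|F-\mathbb EF\|_{16}\le C\|V\|_8^{1/2}$. It extends to countably many labels by martingale convergence. Averaging (2) gives $\mathbb E\phi=0$, and (i) with (10) gives $\|F-\phi(0)\|_{16}\le C(1+\|Z\|_{17})$. Combining these facts with Lemma 3,

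$$\|\phi\|_{16}\le C(1+\|Z\|_{17})\le C(1+\|\phi\|_{16})^{8/9}.$$

The left side is finite because $|\phi|\le1/m$. It is therefore bounded independently of $h$ and $m$. By (3), this proves (c).

The theorem reproduces the pattern reported in Ref. [5]. The dynamic length marks both boundaries of the IP, and the static structure factor stays bounded throughout. The dc conductivity of the channels marks only the upper boundary. By (9), $D$ vanishes with $h$ for $p\le p_c+w$, whereas beyond that point $\omega$ contains a supercritical percolation cluster, which conducts.

The theorem also makes a prediction that data at one temperature cannot test. If slow jumps face an extra barrier $E$, then $h=e^{-E/k_BT}$. On cooling, $T[\varepsilon'(0)-\varepsilon'(\infty)]$ must grow at least as fast as $e^{2\gamma E/k_BT}$ inside the window, and it must stay bounded outside. This growth does not rely on inaccessibly long times. The proof of (b) applies unchanged to the average of $\langle R^2(\tau)\rangle-6D\tau$ with weight $me^{-m\tau}$, at $m=n^{-2}$.

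The result has limits. We have no upper bound on $\ell$ inside the window, and our exponent $\gamma$ is not expected to be optimal. Coulomb interactions and the vector nature of covalent constraints are absent from the model. Finally, the power law uses the recent preprint [17], while parts (a) and (c) do not need it. For fixed $t>p_c$, the tail of $N_t$ is classical [25]: each thick slab that the invasion enters gives a fresh chance of meeting $\mathcal C_t$, because such slabs percolate [22].

In summary, we have proved that the dynamic length of Micoulaut and Malki detects the intermediate phase of a three-dimensional self-organized network exactly. In the limit of high contrast it diverges if and only if $p_c\le p\le p_c+w$, and it does so at least as a power law. When redundant bonds cost nothing, the window shrinks to the ordinary percolation threshold. The divergence comes from a network that percolates without conducting, a situation in which Eq. (6) forces a large length whatever the microscopic origin of the channels.

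---

[1] M. F. Thorpe, D. J. Jacobs, M. V. Chubynsky and J. C. Phillips, J. Non-Cryst. Solids **266–269**, 859 (2000).

[2] J. Barré, A. R. Bishop, T. Lookman and A. Saxena, Phys. Rev. Lett. **94**, 208701 (2005).

[3] M. V. Chubynsky, arXiv:0807.2887. This review also describes a connectivity model whose IP contains non-percolating stress.

[4] A. S. Ioselevich and D. S. Lyubshin, arXiv:cond-mat/0306177.

[5] M. Micoulaut and M. Malki, arXiv:1007.4224. The prefactor $1/6t$ in their Eq. (2) must be omitted for dimensional reasons.

[6] B. Roling, C. Martiny and S. Brückner, Phys. Rev. B **63**, 214203 (2001).

[7] M. Micoulaut and M. Bauchy, Phys. Rev. Lett. **118**, 145502 (2017).

[8] M.-A. Brière, M. V. Chubynsky and N. Mousseau, arXiv:cond-mat/0610557.

[9] L. Yan and M. Wyart, arXiv:1406.2748.

[10] A. L. Efros and B. I. Shklovskii, Phys. Status Solidi B **76**, 475 (1976).

[11] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011).

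[12] A. Lamacz, S. Neukamm and F. Otto, arXiv:1406.5723.

[13] P. Dario, arXiv:1805.00902.

[14] A. Gloria and S. Qi, arXiv:2605.20115.

[15] S. Armstrong, T. Kuusi and A. Loher, arXiv:2609.27647.

[16] A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[17] Y. Feng, arXiv:2612.24674. See there for the 2026 proofs that $\theta(p_c)=0$ and for independent work of Demin.

[18] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

[19] H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).

[20] T. Hutchcroft, arXiv:2008.11197, Sec. 2.

[21] S. Diskin, P. Easo, R. R. Radhakrishnan, B. Sudakov and V. Tassion, arXiv:2603.03257.

[22] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chaps. 5–8.

[23] P. Antal and A. Pisztora, Ann. Probab. **24**, 1036 (1996).

[24] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, Ann. Probab. **33**, 514 (2005).

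[25] J. T. Chayes, L. Chayes and C. M. Newman, Commun. Math. Phys. **101**, 383 (1985).
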